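\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\vol}{vol}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Greedy Approximation for Packing Convex Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of translating $n$ convex polyhedra in $\R^3$, without overlap, into an axis-parallel box of least volume. Aamand, Abrahamsen, and Bartlmae recently found a polynomial-time $n^{o(1)}$-approximation, which they analysed using the Kakeya estimate of Wang and Zahl. We give a simpler proof of their theorem from the same estimate.

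Our algorithm lines up the objects by the nearest-neighbour rule and puts the rows on shelves. It treats all objects alike and does not guess the optimal container. Its cost is a sum with one term per object, and a single inequality compares this sum with the optimum. Spanning trees, John ellipsoids, and three-dimensional strip packing are no longer needed. Apart from the Kakeya estimate, the proof is elementary and self-contained.
\end{abstract}

\section{Introduction}

Packing objects of fixed orientation into a small container is a basic task in computational geometry. In the version considered here, the input consists of $n\geq2$ bounded, full-dimensional convex polyhedra $K_1,\ldots,K_n\subset\R^3$, given by rational vertices or inequalities. A \emph{packing} is a choice of one translate of each polyhedron such that no two translates share an interior point. Let $\OPT$ be the least volume of an axis-parallel box that contains a packing.

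\paragraph{Results.}
We give a short proof of the main theorem of Aamand, Abrahamsen, and Bartlmae~\cite[Theorem~1]{AAB}.

\begin{theorem}\label{thm:main}
Given $n$ convex polyhedra in $\R^3$, one can compute in polynomial time a packing in an axis-parallel box of volume at most $n^{o(1)}\cdot\OPT$.
\end{theorem}

As in~\cite{AAB}, one deterministic algorithm, which does not involve $\eps$, attains the ratio $O_\eps(n^\eps)$ for all $\eps>0$.

\paragraph{Previous Techniques.}
For convex polygons, Alt, de Berg, and Knauer~\cite{ABK} obtained a constant ratio, later improved by Kurpisz and Suter~\cite{KS}. The method is to group the polygons by height, sort each group by slope, cut the resulting rows, and stack the parts. In space, Alt and Scharf~\cite{AS} obtained a constant ratio when rotations are permitted. These results compare the output with the total area or volume and the widths of the objects.

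That comparison is too weak for translations in space: Alt, Cabello, Cheong, Park, and Seiferth~\cite{ACCPS} showed that $n$ flat unit disks may need volume $\Omega(\sqrt n)$. They achieved a constant ratio for such disks by threading them on lines, in the order of a short Hamiltonian path, and cutting the lines into unit lengths.

To our knowledge, the only previous proof of Theorem~\ref{thm:main} is the one in~\cite{AAB}. It replaces the polyhedra by parallelepipeds, threads those with equal projections in an order obtained from a minimum spanning tree, and bounds the weights of the trees by means of the Kakeya estimate.

\subsection{The Kakeya volume estimate}

For $p\in\R^3$ and $\theta\in\R^2$, define the \emph{tube} with centre $p$ and \emph{direction} $\theta$ by
\[
T(p,\theta)=p+\bigl\{(\xi,\eta,0)+t(\theta,1):|\xi|,|\eta|<\tfrac12,\ |t|<1\bigr\}.
\]
Every tube has volume $2$. The theorem of Wang and Zahl~\cite{WZ} says that tubes with separated directions cannot be made to overlap much.

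\begin{theorem}[Wang--Zahl]\label{thm:kakeya}
For each $\eps>0$ there is $C_\eps\geq1$ with the following property. If $R\geq1$ and $\theta_1,\ldots,\theta_N\in[-R,R]^2$ have pairwise Euclidean distances at least $1$, then for all $p_1,\ldots,p_N\in\R^3$,
\[
\vol\Bigl(\bigcup_{i=1}^NT(p_i,\theta_i)\Bigr)\geq\frac{N}{C_\eps R^\eps}.
\]
\end{theorem}

Appendix~\ref{app:tubes} gives the usual statement and the rescaling that turns it into this one. This is the same external input as in~\cite{AAB}, and it is the only theorem that we use without proof.

\subsection{Discussion of our techniques}

We take the geometric framework from~\cite{AAB}: parallelepipeds with a discrete set of projections, rows that are cut into blocks and arranged in fans, and the passage to tubes by thickening, grouping by slope, and shearing. The crossing argument in Lemma~\ref{lem:overlap} and the shear in Lemma~\ref{lem:group} are theirs. We prove what we need of this framework, and the following changes remove most of the remaining argument; see Table~\ref{tab:comparison}.

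\paragraph{Upper bound.}
We order each row by the nearest-neighbour rule, using a distance that includes the thickness of the objects. (Sizes are folded into a metric in the same way in~\cite{AABKKT}.) Each object then pays for the gap to its successor, multiplied by the area of its projection. Once the rows are cut, the remaining problem is planar, and the shelf method of~\cite{ABK} handles all sizes at once. Thus very flat objects need no special treatment, and there are no separate containers to merge.

\paragraph{Lower bound.}
In a nearest-neighbour order, any two points that are both followed by long gaps are far apart. This is the observation behind the analysis of the nearest-neighbour tour by Rosenkrantz, Stearns, and Lewis~\cite{RSL}. For us it means that the objects with gaps of a given size already form a separated family, so no such family has to be extracted from a spanning tree. We bound their number by a quantity linear in the volume of the optimal box, whatever its shape. This is why the algorithm does not have to guess that box.

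\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}lXl@{}}
\toprule
\textbf{Task}&\textbf{In~\cite{AAB}}&\textbf{Here}\\
\midrule
Normalising&Trying $O(\log^3n)$ containers&One scaling of the axes\\
Enclosing&Algorithmic John theorem, then a rounding lemma&Three linear programs, one lemma\\
Ordering&Spanning trees, analysed by threshold graphs and an integral identity&Nearest neighbour and \eqref{eq:greedy}\\
Flat and thin objects&Two further packing routines&No separate routine\\
Combining&Overlapping cells and 3D strip packing~\cite{LC}&Stacking the shelves\\
Slope groups&Discarding groups to make the rest disjoint&Keeping all groups\\
\bottomrule
\end{tabularx}
\caption{The two proofs of Theorem~\ref{thm:main}. Both use the Kakeya estimate.}
\label{tab:comparison}
\end{table}

\section{Packing standard parallelepipeds}\label{sec:algorithm}

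We begin with objects of a special form; Section~\ref{sec:reduction} shows that this loses only a constant factor. A \emph{standard parallelepiped} is a set
\[
P_i=\{rA_i+sU_i+tV_i:r,s,t\in[-1,1]\},
\]
where
\[
A_i=(a_i,0,0),\qquad U_i=(u_i,b_i,0),\qquad V_i=(v_i,k_ib_i,c_i).
\]
Here $a_i>0$, $u_i,v_i\in\R$, $k_i\in\mathbb Z$, and $b_i,c_i$ are powers of two, with negative exponents allowed. Its volume is $8a_ib_ic_i$. In this section and the next, $P_1,\ldots,P_n$ are standard parallelepipeds of width at most $1$ in each coordinate, that is,
\begin{equation}\label{eq:widths}
a_i+|u_i|+|v_i|\leq\tfrac12,\qquad(1+|k_i|)b_i\leq\tfrac12,\qquad c_i\leq\tfrac12.
\end{equation}

The \emph{shadow} of $P_i$ is its projection $\{(b_i(s+k_it),c_it):s,t\in[-1,1]\}$ to the $yz$-plane. This is a parallelogram of height $2c_i$ whose bottom edge has length $2b_i$. Objects with the same triple $(b_i,c_i,k_i)$ have the same shadow and form a \emph{class}. For two members of a class, put
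\[
d(i,j)=a_i+a_j+|u_i-u_j|+|v_i-v_j|.
\]
This function is symmetric and satisfies the triangle inequality, and $0<d(i,j)\leq1$ by \eqref{eq:widths}.

\subsection{The algorithm}\label{sec:steps}

\begin{enumerate}[(1)]
\item \emph{Form rows.} In each class, start at any member and repeatedly move to an unvisited member that is nearest to the current one under $d$. The \emph{gap} $g_i$ is the distance from $i$ to its successor; the last member gets $g_i=1$. Translate $P_i$ by $(x_i,0,0)$, where $x_i$ is the sum of the gaps of the members that precede it.
\item \emph{Cut the rows into blocks.} For each integer $\ell$, the members of a class with $x_i\in[\ell,\ell+1)$, if there are any, form a \emph{block}. Move this block by $(-\ell,0,0)$.
\item \emph{Form fans.} For each value $c$ among the $c_i$, sort the blocks with $c_i=c$ by increasing $k_ib_i$. Translate them parallel to the $yz$-plane so that the bottom edges of their shadows lie end to end on the positive $y$-axis, in this order and starting at the origin. These blocks form a \emph{fan}.
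\item \emph{Cut the fans into shelves.} For each integer $\ell$, the blocks of a fan whose bottom edges begin in $[\ell,\ell+1)$, if there are any, form a \emph{shelf} of height $2c$. Move this shelf by $(0,-\ell,0)$. Finally, stack all shelves in the $z$-direction.
\end{enumerate}

If $i$ precedes $j$ in a class, then
\begin{equation}\label{eq:greedy}
g_i\leq d(i,j)\leq x_j-x_i.
\end{equation}
The left inequality holds because $j$ was unvisited when the successor of $i$ was chosen, and the right one is the triangle inequality. We use the right inequality to show that the output is a packing, and the left one to show that it is nearly optimal.

\begin{lemma}\label{lem:upper}
Using $O(n^2)$ arithmetic operations, the algorithm packs $P_1,\ldots,P_n$ into an axis-parallel box of volume at most $12+24\sum_ig_ib_ic_i$.
\end{lemma}

\begin{proof}
Let $i$ precede $j$ in a class, and consider the line parallel to the $x$-axis through the point of their shadow with parameters $(s,t)$. After Step~(1), this line meets the two objects in the intervals
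\[
x_i+su_i+tv_i+[-a_i,a_i]\qquad\text{and}\qquad x_j+su_j+tv_j+[-a_j,a_j].
\]
The left end of the second minus the right end of the first is at least $x_j-x_i-d(i,j)\geq0$. Hence objects in the same block do not overlap. In a fan, the section of a shadow at height $z\in[0,2c]$ is its bottom edge shifted in the $y$-direction by $k_ib_iz/c$. Later blocks have shifts that are at least as large, so the shadows of different blocks have disjoint interiors. Different shelves are separated by horizontal planes. The output is therefore a packing.

A class with last member $j$ has at most $x_j+1$ blocks, and $x_j+1$ is the sum of all its gaps. So the bottom edges in the fan for $c$ have total length $L_c\leq\sum_{i:c_i=c}2g_ib_i$, and this fan yields at most $L_c+1$ shelves. The numbers $2c$ are distinct powers of two that are at most $1$, so the stack has height at most
\[
\sum_c2c\,(L_c+1)\leq4\sum_ig_ib_ic_i+2.
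\]
As all widths are at most $1$, the stack lies above the rectangle $[-\frac12,\frac32]\times[-1,2]$, which has area $6$. The running time is dominated by Step~(1).
\end{proof}

\subsection{Bounding the cost of the gaps}

By \eqref{eq:greedy}, the gaps satisfy
\begin{equation}\label{eq:separated}
\min\{g_i,g_j\}\leq d(i,j)\qquad\text{for distinct $i,j$ in the same class.}
\end{equation}
This is the only property of the greedy order that the lower bound needs.

\begin{theorem}[Lower Bound]\label{thm:lower}
Suppose that $P_1,\ldots,P_n$ have a packing in an axis-parallel box $B$ whose sides have length at least $1$, and that $g_1,\ldots,g_n\in(0,1]$ satisfy \eqref{eq:separated}. Then, for every $\eps>0$,
\[
\sum_ig_ib_ic_i\leq96\,C_\eps n^\eps(\log_2n)^3\vol(B),
\]
where $C_\eps$ is the constant of Theorem~\ref{thm:kakeya}.
\end{theorem}

\section{The lower bound}\label{sec:lower}

To prove Theorem~\ref{thm:lower}, fix a packing $p_1+P_1,\ldots,p_n+P_n$ in $B$, and write $\kappa=C_\eps n^\eps$. Let $\tau_i$ be the power of two with $4\tau_i\leq g_i<8\tau_i$, so that $\tau_i\leq\frac14$. We call $(\tau_i,b_i,c_i)$ the \emph{type} of object $i$.

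Consider one type $(\tau,b,c)$ with $\tau bc\geq1/n$. Its objects with $a_i\geq\tau$ will be counted by volume. We divide the others into \emph{slope groups}
\[
I_m=\bigl\{i\text{ of type }(\tau,b,c):a_i<\tau,\ \lfloor u_i/\tau\rfloor=m\bigr\},\qquad m\in\mathbb Z.
\]

\paragraph{Auxiliary bodies.}
We thicken each of these objects in the $x$-direction and halve it along $U_i$. That is, we set
\[
Q_i=p_i+\bigl\{(r\tau,0,0)+sU_i+tV_i:|r|<1,\ |s|<\tfrac12,\ |t|<1\bigr\},
\qquad E_m=\bigcup_{i\in I_m}Q_i.
\]

\begin{lemma}\label{lem:overlap}
We have $\sum_m\vol(E_m)\leq10\vol(B)$.
\end{lemma}

\begin{proof}
Suppose that $Q_i$ and $Q_j$ meet, where $i\neq j$. Setting $r=0$ in the two representations of a common point gives points $q_i,q_j$ with $q_i-q_j=(\xi,0,0)$ and $|\xi|<2\tau$. For $|\sigma|\leq\frac12$, the points $q_i+\sigma U_i$ and $q_j+\sigma U_j$ are interior to $p_i+P_i$ and $p_j+P_j$, respectively, and so they are distinct. Their difference is $(\xi+\sigma(u_i-u_j),0,0)$. Since it vanishes for no $|\sigma|\leq\frac12$, we have $|u_i-u_j|<4\tau$.

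Thus $E_m$ and $E_{m'}$ can meet only if $|m-m'|\leq4$, and no point lies in more than five of these sets. All of them lie in the box obtained by extending $B$ by $\tau$ at both ends in the $x$-direction, which has volume at most $2\vol(B)$.
\end{proof}

\paragraph{Finding tubes.}
Within one slope group, the overlap is controlled by the Kakeya estimate.

\begin{lemma}\label{lem:group}
For every $m$, we have $|I_m|\,\tau bc\leq\kappa\vol(E_m)$.
\end{lemma}

\begin{proof}
The linear map $\Phi(x,y,z)=(x/\tau-my/b,\ y/b,\ z/c)$ has determinant $1/(\tau bc)$. For $i\in I_m$, it sends $(\tau,0,0)$, $U_i$, and $V_i$ to $(1,0,0)$, $(\varphi_i,1,0)$, and $(\theta_i,1)$, where
\[
\varphi_i=u_i/\tau-m\in[0,1),\qquad\theta_i=(v_i/\tau-mk_i,\ k_i).
\]
If $|\xi|,|\eta|<\frac12$, then $(\xi,\eta,0)=r(1,0,0)+\eta(\varphi_i,1,0)$ with $|r|=|\xi-\eta\varphi_i|<1$. Hence $\Phi(Q_i)$ contains the tube $T(\Phi(p_i),\theta_i)$.

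Let $i,j\in I_m$ be distinct. If $k_i\neq k_j$, the second coordinates of $\theta_i$ and $\theta_j$ differ by at least $1$. If $k_i=k_j$, the objects are in the same class, and \eqref{eq:separated} gives $d(i,j)\geq4\tau$. Each of $a_i$, $a_j$, and $|u_i-u_j|$ is less than $\tau$, so $|v_i-v_j|>\tau$, and the first coordinates differ by more than $1$.

Finally, \eqref{eq:widths} gives $|v_i|\leq\frac12$, $|k_i|\leq\frac1{2b}$, and $|m|\leq\frac1{2\tau}+1\leq\frac1\tau$. Both coordinates of $\theta_i$ are therefore at most $\frac1{\tau b}\leq n$ in absolute value. Theorem~\ref{thm:kakeya} with $R=n$ now yields $\vol(E_m)/(\tau bc)=\vol(\Phi(E_m))\geq|I_m|/\kappa$.
\end{proof}

\subsection{The volume bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In a type with $\tau bc\geq1/n$, at most $\vol(B)/(\tau bc)$ objects have $a_i\geq\tau$, since each of them has volume at least $\tau bc$. By Lemmas~\ref{lem:overlap} and~\ref{lem:group}, at most $10\kappa\vol(B)/(\tau bc)$ have $a_i<\tau$. As $g_ib_ic_i<8\tau bc$ for every object of the type, the type contributes at most $88\kappa\vol(B)$ to $\sum_ig_ib_ic_i$.

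There are at most $(\log_2n)^3$ such types, because $\tau$, $b$, and $c$ must all be powers of two in $[\frac1n,\frac12]$. Every other object contributes less than $8/n$. The sum is thus at most $8+88\kappa(\log_2n)^3\vol(B)$, and the theorem follows since $\kappa$, $\log_2n$, and $\vol(B)$ are all at least $1$.
\end{proof}

\section{Reduction to standard parallelepipeds}\label{sec:reduction}

\subsection{Enclosing each object}

Building an enclosure from successive extreme chords is a classical device; compare~\cite{Macbeath} and, for packing in the plane,~\cite{ABK}. We do the rounding as part of this construction.

\begin{lemma}\label{lem:enclose}
Given a convex polyhedron $K$, one can compute in polynomial time a standard parallelepiped $P$ such that $K-q\subseteq P$ for every $q\in K$, and $72K$ contains a translate of $P$.
\end{lemma}

\begin{proof}
The set $D=K-K$ is convex and symmetric about the origin, which is an interior point. Choose three vectors as follows, each by one linear program over $K\times K$.
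\begin{itemize}
\item Take a point of $D$ with largest $z$-coordinate, and scale it by a factor in $[1,2)$ so that this coordinate becomes a power of two, $c$. Call the result $W$.
\item Take a point of $6D\cap\{z=0\}$ with largest $y$-coordinate, and scale it by a factor in $[1,2)$ so that this coordinate becomes a power of two, $b$. Call the result $U$.
\item Let $A$ be the point of $9D\cap\{y=z=0\}$ with largest $x$-coordinate.
\end{itemize}
Then $W\in2D$ and $U\in12D$. Choose $|\lambda|\leq\frac12$ so that the $y$-coordinate of $V=W+\lambda U\in8D$ is an integer multiple of $b$. The vectors $A,U,V$ define a standard parallelepiped $P$.

Let $p\in D$. For some $|t|\leq1$, the point $p-tW$ lies in $3D\cap\{z=0\}$, so its $y$-coordinate is at most $b/2$ in absolute value. Hence, for some $|s|\leq\frac12$, the point $p-tW-sU$ lies in $9D\cap\{y=z=0\}$, and so it equals $rA$ with $|r|\leq1$. Consequently,
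\[
p=rA+(s-\lambda t)U+tV\in P.
\]
This shows that $K-q\subseteq D\subseteq P$ for every $q\in K$.

Conversely, $2A$, $2U$, and $2V$ lie in $24D=24K-24K$. Thus $24K$ contains a translate of each of the segments $[-A,A]$, $[-U,U]$, and $[-V,V]$. The Minkowski sum of these segments is $P$, and $24K+24K+24K=72K$ by convexity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale the three axes so that, in each coordinate, the largest width of an input polyhedron is $1/72$. Such a scaling preserves packings, axis-parallel boxes, and ratios of volumes. Compute an enclosure $P_i$ of each $K_i$ by Lemma~\ref{lem:enclose}. Its widths are at most $1$, so we can run the algorithm of Section~\ref{sec:steps} and then place each $K_i$ inside its enclosure. This takes polynomial time, as all numbers involved are rationals of polynomial length.

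For the analysis, dilate an optimal packing by the factor $72$. Its box $B$ has sides of length at least $1$ and volume $72^3\,\OPT$. Each dilated polyhedron contains a translate of its enclosure, so the $P_i$ have a packing in $B$. By Lemma~\ref{lem:upper} and Theorem~\ref{thm:lower}, our box has volume at most
\[
12+24\cdot96\,C_\eps n^\eps(\log_2n)^3\vol(B)=O_\eps(n^{2\eps})\cdot\OPT,
\]
where we used $\vol(B)\geq1$. This holds for all $\eps>0$, and the algorithm does not depend on $\eps$.
\end{proof}

\section{Concluding remarks}

The simplification costs only constant factors in the ratio. Our bound is $O(\kappa\log^3n)$, where $\kappa$ is the loss in Theorem~\ref{thm:kakeya} for $R=n$. If the factor $\delta^\eps$ in Theorem~\ref{thm:wz} below is replaced by $\Omega(\log^{-\gamma}(1/\delta))$, the same proof therefore gives the ratio $O(\log^{\gamma+3}n)$. For the values $\gamma=66$ and $\gamma=4$, which are derived in~\cite{AAB} from estimates announced by OpenAI, these are the ratios of~\cite[Theorem~2]{AAB}. Theorem~\ref{thm:main} does not rely on those estimates. The reduction for bin and strip packing in~\cite[Theorem~3]{AAB} accepts any approximation algorithm, and so it applies to ours.

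We have not removed the Kakeya estimate, and the question in~\cite{AAB} of whether it can be avoided remains open. In our proof it is needed only for Lemma~\ref{lem:group}.

\section*{AI Methodology}
This paper was written by an AI model, Claude, starting from the text of~\cite{AAB}. Its proofs have not been formally verified.

\appendix
\section{The tube-union estimate}\label{app:tubes}

We use the following special case of the theorem of Wang and Zahl~\cite[Theorem~1.2]{WZ}. It follows from the formulation of Guth, Wang, and Zahl~\cite[Theorem~1.1 and the remark after it]{GWZ} by shading every tube fully.

\begin{theorem}\label{thm:wz}
For each $\eps>0$ there is $\delta_\eps\in(0,\frac18]$ with the following property. Let $0<\delta\leq\delta_\eps$, and take $N$ unit segments in $\R^3$ whose lines make pairwise angles of at least $\delta$. Then the union of their $\delta$-neighbourhoods has volume at least $\delta^\eps\cdot N\delta^2$.
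\end{theorem}

The statement in~\cite{WZ} confines the neighbourhoods to a unit ball, but this makes no difference. Group the segments by the cell of a grid of mesh $\frac14$ that contains their midpoint. The neighbourhoods of each group lie in the unit ball about the centre of its cell, and every point is in $O(1)$ of these balls. Applying the estimate with $\eps/2$ to each group and summing gives the claim for small $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:kakeya}]
Put $\delta=\delta_\eps/R$ and $\Lambda(x,y,z)=(4\delta x,4\delta y,z)$. The first two coordinates of $w_i=\Lambda(\theta_i,1)=(4\delta\theta_i,1)$ are at most $\frac12$ in absolute value, so $1\leq\|w_i\|^2\leq\frac32$. Let $S_i$ be the unit segment parallel to $w_i$ with midpoint $\Lambda(p_i)$. For $i\neq j$, the first two coordinates of $w_i\times w_j$ form a vector of length $4\delta\|\theta_i-\theta_j\|\geq4\delta$. The sine of the angle between $S_i$ and $S_j$ is therefore at least $\frac23\cdot4\delta\geq\delta$.

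A point within distance $\delta$ of $S_i$ has the form $\Lambda(p_i)+tw_i+e$ with $|t|\leq\frac12$ and $\|e\|\leq\delta$. With $e_z$ denoting the last coordinate of $e$, we have
\[
tw_i+e=(e-e_zw_i)+(t+e_z)w_i.
\]
The vector $e-e_zw_i$ is horizontal, its coordinates are at most $\frac32\delta<2\delta$ in absolute value, and $|t+e_z|<1$. So the point lies in $\Lambda(T(p_i,\theta_i))$. Since $\det\Lambda=16\delta^2$, Theorem~\ref{thm:wz} gives
\[
16\delta^2\vol\Bigl(\bigcup_iT(p_i,\theta_i)\Bigr)\geq\delta^\eps N\delta^2,
\]
which is the assertion with $C_\eps=16\,\delta_\eps^{-\eps}$.
\end{proof}

\end{document}
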